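\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\title{Stronger Comparison Lower Bounds for Minimum Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that computing a minimum spanning tree deterministically can take more than $1.65m$ weight comparisons on a simple graph with $m$ edges, for all large $m$. The best previous bound was $1.641m$, due to Zadeh. As in his theorem, the hard graphs can be chosen 3-vertex-connected and 5-regular, with arbitrarily large girth. Zadeh counts hierarchies of cuts that can be read from the output tree. We use an adaptive adversary whose cuts need only be recoverable from the transcript, and this lets us charge for edges that the earlier count gives up. We also extend the lower bound to all densities. For large $n$ and $2n\le m\le\binom n2$, some graph with $n$ vertices and $m$ edges needs $m+\sqrt{mn}/10$ comparisons. In particular, $K_n$ needs $\binom n2+\Omega(n^{3/2})$.
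\end{abstract}

\section{Introduction}
An algorithm that finds a minimum spanning tree (MST) by comparing weights ends up knowing more than the tree. It holds a partial order on the edges that proves the tree optimal. Two runs can therefore be told apart even when they return the same answer. Can this difference be turned into a better lower bound?

\paragraph{Model.}
A connected graph $G$ with $n$ vertices and $m$ edges is fixed in advance, and its edges receive distinct weights. An algorithm is a binary decision tree whose internal nodes compare two weights and whose leaves name the MST. Let $D(G)$ be the least depth of such a tree and $L(G)$ the least number of leaves, so that $D(G)\ge\log_2L(G)$. Following Zadeh~\cite{zadeh}, we write $D_{\max}(m)$ for the largest $D(G)$ among connected simple graphs with $m$ edges.

\paragraph{Results.}
We prove that
\[
                         D_{\max}(m)>1.65m
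\]
for all large $m$ (Corollary~\ref{cor:sizes}). The underlying graphs are 3-vertex-connected and 5-regular, and their girth is unbounded (Theorem~\ref{thm:sparse}). When the number of vertices is prescribed as well, we find graphs with
\[
                         D(G)\ge m+\sqrt{mn}/10
\]
throughout the range $2n\le m\le\binom n2$ (Theorem~\ref{thm:dense} and Corollary~\ref{cor:densities}). The number $\tau(G)$ of spanning trees is at most $(2m/n)^n$, so the second result rules out any general upper bound of the form $m+O(\log\tau(G))$.

The gain in the sparse coefficient is modest. We do not improve the upper bound $5.824m$ of~\cite{zadeh}, and we leave open whether $D_{\max}(m)\ge(2-o(1))m$.

\paragraph{Where the earlier count loses.}
Zadeh splits the vertices into two connected groups and makes the edges between them heavy. He then strips the pendant trees from each group, suppresses the vertices of degree two, and repeats. Pendant edges are made light so that the MST reveals the groups, and no comparisons are charged to them. After several splits a pendant edge stands for a long path of the original graph, and the whole path goes uncharged.

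\paragraph{Charging a pendant path.}
Consider a pendant vertex all of whose other edges lead to the opposite group. Our adversary allows the weights on its path to grow, even though the MST may then attach the vertex to the wrong group. Whenever this happens, the adversary has left a comparison in the transcript that is incompatible with the wrong reading. The evidence costs one branching, however long the path is. Section~\ref{sec:sparse} describes this adversary and redoes the count.

\paragraph{Dense graphs.}
Suppose a new vertex is joined to every vertex of a path. Each rejected edge must be shown heavier than the chosen edge, and also heavier than part of the path. An algorithm can share these two tasks by running a tournament and testing only the winner against the path. Section~\ref{sec:dense} shows that either there are many such tests, or some tournament is large and can be made useless.

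\paragraph{Prior bounds.}
Spira and Pan~\cite{spira} gave a lower bound of $m-n+1$ for verifying an MST of $K_n$, and Pettie and Ramachandran~\cite{pr} noted the general bound $m/2$. A deterministic $O(m)$ upper bound is due to Khanna, Putterman and Song~\cite{kps}. Zadeh~\cite{zadeh} then proved $1.641m<D_{\max}(m)<5.824m$, and we know of no later improvement. The hierarchy of cuts, its enumeration in the pairing model, and the augmentation to 3-connectivity in Section~\ref{sec:sparse} all come from his paper. Counting leaves goes back to the selection bounds of Fussenegger and Gabow~\cite{fg} and of Bent and John~\cite{bj}. Adversaries that push keys to the ends of the order were used by Blum, Floyd, Pratt, Rivest and Tarjan~\cite{bfprt}.

\section{A stronger bound on sparse graphs}\label{sec:sparse}

\begin{theorem}[Sparse graphs]\label{thm:sparse}
For every $g$, some simple, 3-vertex-connected, 5-regular graph $G$ of girth greater than $g$ satisfies
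\[
                         D(G)>1.65m=4.125n .
\]
\end{theorem}

We first prove a recursive inequality for $L$ that accounts for one cut. We then iterate it on a random 5-regular multigraph and evaluate the expectation. Girth and connectivity are repaired at the end. Until then graphs may have loops and parallel edges.

\subsection{A leaf bound for one split}

Let $K$ be a connected graph of minimum degree at least three, and let $G$ be a subdivision of $K$ with $m$ edges. The path of $G$ that replaces an edge of $K$ is its \emph{thread}.

Color the vertices of $K$ with 1 and 2 so that each color induces a connected graph containing a cycle. The \emph{core} of a color is what remains of that graph after leaves are repeatedly removed. A removed vertex is \emph{pendant}, and its \emph{stem} is the first edge on its path to the core. An edge between the two colors is \emph{crossing}. We call the coloring a \emph{split} if at least two crossing edges join the two cores.

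A \emph{fork} is a pendant vertex all of whose edges other than the stem are crossing. These edges are its \emph{arms}. Fix a linear order $\prec$ on the vertices of $K$. A fork $v$ is \emph{selected} if, for every arm $vu$, either $u$ is a core vertex of degree three in $K$, or $v\prec u$. No two selected forks are adjacent.

For a split $\sigma$, let $G_1,G_2\subseteq G$ be the subdivided cores, with $m_1,m_2$ edges. Let $\operatorname{loss}(\sigma)$ be the number of selected forks plus the total length of the stem threads of the other pendant vertices.

\begin{lemma}\label{lem:split}
For every order $\prec$,
\[
 L(G)\ \ge\ \frac1{4m}\sum_\sigma L(G_1)\,L(G_2)\,2^{\,m-m_1-m_2-\operatorname{loss}(\sigma)} .
\]
\end{lemma}

Fix a decision tree for $G$. For each $\sigma$ we define an adversary that permits one or both answers at every node it visits. Section~\ref{sec:adversary} shows that the permitted leaves number at least half the term for $\sigma$ in the sum. Section~\ref{sec:recovery} shows that no leaf is permitted for more than $2m$ splits. Together these prove the lemma.

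\subsection{The adversary}\label{sec:adversary}

The edges of $G$ are kept in five zones. From light to heavy, these are $G_1$, $G_2$, the \emph{sunk} edges, the \emph{middle} edges, and the \emph{raised} edges. Sunk edges are linearly ordered, and a newly sunk edge goes above the earlier ones. Raised edges are grouped in linearly ordered \emph{bands}, and a new band goes below the earlier ones. Edges move only out of the middle zone, so a move never contradicts an answer given between two zones.

Initially the stem threads of the unselected pendant vertices are sunk, and nothing is raised. Each selected fork is \emph{waiting}. The middle edges on the threads of a waiting fork are its \emph{live} edges, and all other middle edges form the \emph{pool}. A live edge is \emph{single} if it is the only live edge on its thread. We speak of stem edges and arm edges according to the thread. Two invariants hold throughout:
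\begin{itemize}
\item No live edge has been compared with an edge that is now in the middle zone.
\item A waiting fork has a live stem edge and a live arm edge. No arm is ever sunk entirely.
\end{itemize}

\paragraph{Comparisons involving a live edge.}
Suppose a live edge $x$ of a fork $v$ is compared with a middle edge $y$. Apply the first rule below that fits, exchanging the names of the two edges if both are live and an earlier rule then applies.
\begin{enumerate}
\item If $x$ is a single stem edge, answer $x<y$. Sink $x$ and move the other live edges of $v$ to the pool.
\item If $x$ is a single arm edge and $y$ is a stem edge of $v$, answer $x>y$. Sink $y$ and move the other live edges of $v$ to the pool.
\item If $x$ is a single arm edge and $y$ does not belong to $v$, answer $x>y$. Raise the live edges of $v$ as one band.
\item If $y$ belongs to $v$, permit both answers. If the lighter edge is not single, sink it. Otherwise the two edges are on different arms, and the live edges on the arm of the heavier one are raised as one band.
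\item In the remaining case $x$ is not single and $y$ does not belong to $v$. Permit both answers. If $x<y$, sink $x$. If $x>y$, raise the live edges of $v$ as one band, and give that band a \emph{debt}.
\end{enumerate}
A fork stops waiting when all its live edges have been moved. The rules preserve the invariants, and the first invariant makes every answer consistent with the earlier ones.

\paragraph{Other comparisons.}
If the two edges are in different zones or different bands, or are both sunk, the maintained order gives the answer. Inside $G_1$ or $G_2$, permit every consistent answer. The \emph{comparison graph} of a set of edges joins two members when they have been compared. Inside the pool or a band, permit both answers if the edges are in different components of its comparison graph, and one consistent answer otherwise.

There is one exception. In a band with a debt, the first comparison between an arm edge and a stem edge declares the arm edge heavier and cancels the debt. These two edges lie in different components, so the answer is consistent.

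\paragraph{The number of permitted leaves.}
Let $L_1,L_2$ be the least numbers of leaves needed to find the MSTs of $G_1,G_2$, given the answers already supplied inside them. For the pool, each band, and the live edges of each waiting fork, take the number of components of the comparison graph minus one. Let $p$ be the sum of these numbers minus the number of debts, and put
\[
                              \Phi=L_1L_22^p .
\]
Initially $p=m-m_1-m_2-\operatorname{loss}(\sigma)-1$. Rules 1--3 leave $p$ unchanged, as does the cancellation of a debt. In rules 4 and 5, and in a comparison with two permitted answers inside the pool or a band, each answer lowers $p$ by one. For a comparison inside $G_1$, the values of $L_1$ after the consistent answers sum to at least its old value, and likewise for $G_2$. Hence $\Phi$ at a node is at most its sum over the permitted children. It remains to show that $\Phi=1$ at a leaf.

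We use an observation from the proof of \cite[Lemma~2]{zadeh}. Suppose a set of edges occupies an interval of the order, and that after all lighter edges are contracted, any two of its members lie on a common cycle. Then its comparison graph at a leaf is connected. Otherwise a component $A$ could be placed first or last in the interval without changing the leaf. These placements maximize and minimize the number of tree edges in $A$. The two numbers differ, because some cycle meets both $A$ and its complement.

At the leaf, adjoin any live edges to the pool. Contracting the cores and the sunk edges leaves two poles with at least two networks in parallel between them. Each network is a path, or a possibly empty path followed by parallel paths. The observation applies, so the comparison graph is connected. A live edge would be isolated in it, and therefore no fork is waiting.

After the pool is contracted too, a band raised by rule 3 or 5 consists of at least two parallel paths from its fork to the merged pole. A band raised by rule 4 becomes a cycle, because the stem of its fork is lighter. Thus every band has a connected comparison graph. In particular every debt has been cancelled, and $p=0$. Finally $L_1=L_2=1$, since the output contains the MST of each core. This proves the required count.

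\subsection{Recovering the split from the transcript}\label{sec:recovery}

Take a leaf permitted for $\sigma$, with output $T$. Say that an edge of $K$ is \emph{intact} if its whole thread is in $T$. The tree $T$ spans both cores and contains all sunk edges. Its path from one core to the other uses exactly one crossing thread. Delete an edge of this thread, and label each of the two resulting \emph{sides} by the color of the core it contains. For a given leaf there are at most $2m$ choices of deleted edge and labelling. We show that the leaf and this choice determine $\sigma$.

Each vertex of $K$ lies on the side of its color, except for the selected forks whose stems are not intact. Call these forks \emph{displaced}. A displaced fork has exactly one intact arm. Its arms stay within one side and its stem joins the two sides. For any other selected fork, the stem stays within one side and the arms join the two sides. Consequently:
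\begin{quote}
$(*)$ An edge of $K$ has both ends on the same side if and only if it is a core edge, an intact stem, or an arm of a displaced fork.
\end{quote}

Suppose that $\sigma\ne\sigma'$ give the same leaf and the same labelled sides. After exchanging their names if necessary, the set $X$ of vertices displaced in $\sigma$ but not in $\sigma'$ is nonempty.

\paragraph{The arms become core edges.}
Let $v\in X$ and let $vu$ be one of its arms in $\sigma$. We claim that $u$ is not displaced in $\sigma'$. If it were, its stem in $\sigma'$ would join the two sides, and $vu$ would be one of its arms. Neither of these two edges is a core edge of $\sigma$, so $u$ could not be a core vertex of degree three in $\sigma$. As $v$ is selected in $\sigma$, we would have $v\prec u$. The same argument with the splits exchanged gives $u\prec v$, which is impossible.

By $(*)$ for $\sigma'$, every arm of $v$ that is not intact is therefore a core edge of $\sigma'$. There is at least one such arm. The path in $T$ between its ends lies in a core of $\sigma'$ and uses the intact arm. Hence all arms of $v$ are core edges of $\sigma'$. The stem of $v$ is not, because it joins the two sides.

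\paragraph{The transcript excludes this.}
The adversary for $\sigma'$ never declares an edge of a subdivided core heavier than an edge outside the cores. Now follow the adversary for $\sigma$, and consider how a fork $v\in X$ stopped waiting. Rule 1 would make its stem intact. Rules 2 and 5 would produce an answer placing one of its arm edges above one of its stem edges, which $\sigma'$ forbids. So every fork in $X$ stopped by rule 3.

Let $v$ be the last member of $X$ to stop, with the answer $x>y$. Since $x$ is in a subdivided core of $\sigma'$, so is $y$. The edge of $K$ carrying $y$ thus has both ends on one side. As $y$ was a middle edge, $(*)$ for $\sigma$ leaves two cases. In the first, $y$ is on the intact stem of a selected fork $u$. All other edges at $u$ join the two sides, so $u$ has only one core edge in $\sigma'$, a contradiction. In the second, $y$ is on an arm of a displaced fork $u\ne v$. Then $u$ is a core vertex of $\sigma'$, so $u\in X$. Rule 3 leaves no middle edge on the threads of its fork, so $u$ stopped after $v$. This contradicts the choice of $v$ and completes the proof of Lemma~\ref{lem:split}.\hfill$\square$

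\subsection{The hierarchy and its parameters}\label{sec:parameters}

Suppressing the degree-two vertices of a core gives its \emph{kernel}. Each of $G_1,G_2$ is a subdivision of the corresponding kernel, so Lemma~\ref{lem:split} can be iterated. We start from a 5-regular graph on $n$ vertices and split at levels $0,\dots,r-1$, where $r\ge7$ is a constant. Each of the $2^i$ kernels at level $i$ has $z_j^{(i)}N$ vertices of degree $j\in\{3,4,5\}$, where $N=n/2^i$. The first vector is $z^{(0)}=(0,0,1)$. The \emph{mass} of a set is its size divided by $N$. We drop the level index when it is clear.

\paragraph{Roles.}
Some selected forks will be \emph{tagged}, and all other pendant vertices are \emph{plain}. Table~\ref{tab:parameters} gives numbers $S,a,b_3,b_4$ for each level. Put $b_5=0$ and $w_2^{(i)}=1$. Define
\begin{equation}\label{eq:V}
 V_j=\sum_{h=2}^j\binom jh w_h^{(i+1)}S^{j-h}+jaS^j+jb_jS^j .
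\end{equation}
Half the vertices of degree $j$ receive each color. Within a color, their roles are distributed in proportion to the terms of~\eqref{eq:V}. The term with index $h$ stands for core vertices with $h$ core edges, and the last two terms stand for plain and tagged vertices. The numbers $w_j^{(i)}$ satisfy
\begin{equation}\label{eq:w}
                 w_j^{(i)}\le \frac{2V_j}{(2+2S^2)^{j/2}} .
\end{equation}
For $i\ge7$ they are the constants in the last row of the table, and \eqref{eq:w} holds by substitution. For $i=6,\dots,0$ we define them by equality.

\begin{table}[htb]
\centering\small
\caption{Parameters of the hierarchy. The entries $S,a,b_3,b_4$ and the last row are exact. The other entries are rounded.}\label{tab:parameters}
\begin{tabular}{@{}cllllrrr@{}}\toprule
$i$&$S$&$a$&$b_3$&$b_4$&$w_3$&$w_4$&$w_5$\\\midrule
0&.665&.495&0&0&--&--&3.06902\\
1&.59&.455&.017&.006&1.69494&2.38068&3.00954\\
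2&.54&.38&.06&.022&1.69109&2.35016&2.92575\\
3&.51&.295&.11&.05&1.68268&2.32030&2.85588\\
4&.49&.215&.155&.08&1.67491&2.29780&2.80460\\
5&.48&.155&.19&.12&1.67049&2.28456&2.77010\\
6&.47&.105&.22&.14&1.66978&2.27033&2.73534\\
$\ge7$&.46&0&.355&0&1.67440&2.24720&2.71260\\\bottomrule
\end{tabular}
\end{table}

\paragraph{Masses.}
Let $y_h$ be the mass of core vertices with $h$ core edges. Then $z_h^{(i+1)}=y_h$ for $h\ge3$. The two child kernels have total edge mass $M=\frac12\sum_{h\ge3}hy_h$, and the suppressed vertices have mass $k=y_2$. Let $P$ be the mass of plain vertices and $\gamma_j$ the mass of tagged vertices of degree $j$.

Half-edges, or \emph{stubs}, come in three kinds. The core stubs have mass $c$. The \emph{plugs} are the stem stubs at plain vertices and all stubs at tagged vertices, and have mass $q=P+3\gamma_3+4\gamma_4$. The remaining stubs are \emph{slots}, of mass $s$. Let $s'$ be the mass of slots at plain vertices of degree three, and $s''$ the mass of slots at vertices of degree four. With $t=2\gamma_3+3\gamma_4$, put
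\[
 \beta_3=1-\frac{s'/2}{s-t},\qquad \beta_4=1-\frac{s'+s''/2}{s-t}.
\]
Set $l_i=\pi_i=0$ for $i\ge7$. For the earlier levels, starting from $\pi_0=1/2$, define
\begin{equation}\label{eq:pi}
 l_i=P_i+1.15\,l_{i+1}\quad(i\le6),\qquad
 \theta_i=\frac{M_i-l_{i+1}}{M_i-l_{i+1}+k_i},\quad
 \pi_{i+1}=\frac{\theta_i\pi_i}{1-(1-\theta_i)\pi_i}\quad(i\le5).
\end{equation}
The number $\pi_i$ is the effective factor lost on an uncharged thread at level $i$, whereas a selected fork always loses $1/2$. Finally, omitting terms of zero mass, let
\begin{equation}\label{eq:Delta}
 \Delta_i=P\ln\frac{\pi_i}{a}
   +\sum_{j=3}^4\gamma_j\ln\frac{(\frac12-\pi_i)\beta_j^{\,j-1}}{b_j}
   -0.505\,\frac{q^2}{s}.
\end{equation}
All masses are rational. We take $n$ to be a multiple of a constant for which all counts are integers and all sets of stubs to be paired have even size. We will use three bounds, checked in Section~\ref{sec:evaluation}:
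\begin{equation}\label{eq:side}
 q\le0.24s,\qquad 4P\le s/4,\qquad (1-\theta_i)\pi_i\le1/8\quad(i\le5).
\end{equation}
The second implies that at least three quarters of the slots are at core vertices.

\paragraph{Marks.}
A kernel at level $r$ has one \emph{mark}, of weight one, if it is simple and Hamiltonian, and none otherwise. None of its edges is uncharged. A mark on a kernel $K$ at level $i<r$ consists of
\begin{itemize}
\item an order $\prec$ that lists the vertices of $K$ by nondecreasing degree;
\item a split and a set $\Gamma$ of tagged selected forks, with the prescribed role counts;
\item a mark on each of the two child kernels.
\end{itemize}
The \emph{uncharged} edges of $K$ are the stems of unselected pendant vertices, together with the edges on the paths that form uncharged edges of the children. Their number $U$ is required to be at most $l_iN$. If there are $e$ selected forks, the weight of the mark is the product of the two child weights and
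\[
 (\tfrac12-\pi_i)^{|\Gamma|}\,\pi_i^{\,e-|\Gamma|}\big/(\text{number of allowed orders}).
\]
Here and below $0^0=1$. The \emph{score} of $K$ is the sum over its marks of the weight times $\pi_i^U$. A kernel that has a mark is connected.

The numerator above sums to $2^{-e}$ over all sets $\Gamma$ of selected forks. Also, a subdivision of a simple Hamiltonian graph with $m'$ edges in total needs at least $2^{m'-1}$ leaves, by the observation in Section~\ref{sec:adversary}. Apply Lemma~\ref{lem:split} at every kernel, average over the orders, and discard the terms that are not marks. Since $\pi_0=1/2$, a 5-regular graph $G$ satisfies
\begin{equation}\label{eq:score}
                 L(G)\ge(4m)^{-2^{r+1}}\,2^m\operatorname{score}(G).
\end{equation}

\subsection{Counting one level}

Let $F_i$ be the expected score of a kernel at level $i$ whose labelled stubs are paired uniformly at random.

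\begin{lemma}\label{lem:level}
For $0\le i<r$,
\[
 \ln F_i\ge2\ln F_{i+1}
 +N\Bigl(\Delta_i+\sum_jz_j^{(i)}\ln w_j^{(i)}-\sum_jz_j^{(i+1)}\ln w_j^{(i+1)}\Bigr)-O(\log n).
\]
\end{lemma}

\begin{proof}
We quote two facts from \cite[Section~2.3]{zadeh}.
\begin{itemize}
\item[(a)] Match the stem stubs of the nonroot vertices injectively and uniformly into a set of slots. The probability of obtaining a rooted forest is the fraction of these slots that lie at roots.
\item[(b)] Pair the stubs of a core uniformly, where the vertices of degree two and those of higher degree both have positive mass. With probability $n^{-O(1)}$ every degree-two vertex lies on a kernel edge. Given this, the kernel pairing is uniform, and the numbers of degree-two vertices on its edges form an independent uniform weak composition.
\end{itemize}

\emph{Roles and pairings.}
Write $p_{j\rho}$ for the proportion of role $\rho$ in degree $j$. Let $\mu_{j\rho}$ be the number of ways to choose the core stubs or the stem stub, that is, $\binom jh$ or $j$. Choose the colors, the roles and these stubs. Pair the core stubs within each color. Match every plug to a slot, of the same color for a stem and of the opposite color for an arm. Match the remaining slots across the colors. The fraction of pairings of this form is
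\[
 \frac{\bigl((cN/2-1)!!\bigr)^2\,\bigl((sN/2)!\bigr)^2}{((s-q)N/2)!\;(dN-1)!!},
 \qquad d=c+s+q .
\]
Put $f(x)=x\ln x$. By Stirling's formula, the number of choices times this fraction is $\exp(NE-O(\log n))$, where
\begin{equation}\label{eq:E}
 E=\sum_jz_j\Bigl(\ln2+\sum_\rho p_{j\rho}\ln\frac{\mu_{j\rho}}{p_{j\rho}}\Bigr)
   +\tfrac12\bigl[f(c)+2f(s)-f(s-q)-f(d)\bigr]-\tfrac d2\ln2 .
\end{equation}

\emph{Tagged forks must be selected.}
Tagged vertices have no slots, so no two are adjacent. Give an arm of a tagged fork of degree three the value $1/2$ if it ends at a plain vertex of degree three, and $1$ otherwise. Give an arm of a tagged fork of degree four the value $0$ if it ends at a plain vertex of degree three, $1/2$ if it ends at a vertex of degree four, and $1$ otherwise.

Generate $\prec$ from independent uniform labels within each degree. The value of an arm is the probability that it meets the selection condition. These events are decreasing in the labels of tagged vertices and increasing in all other labels. By Harris's inequality~\cite{harris}, they hold together with probability at least the product of the values. Expose the arms one at a time, before any other pair. At least $(s-t)N/2$ slots of each color remain free throughout, so each arm of a degree-$j$ fork has conditional expected value at least $\beta_j$. Selection therefore contributes a factor of at least $\beta_3^{2\gamma_3N}\beta_4^{3\gamma_4N}$.

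Next expose the tagged stems and then the plain stems. By~\eqref{eq:side}, more than half the slots of each color are core slots that receive no plug. Hence (a) shows that the plain stems create no cycle with probability bounded below by a constant. For the same reason, linearly many crossing edges join the two cores.

\emph{Lengths of uncharged paths.}
For $i\ge6$ the children have no uncharged edges. For $i\le5$, fix a marked child with $U'\le l_{i+1}N/2$ of them. By (b), its path lengths come from a uniform word with $kN/2$ stars and $MN/2-1$ bars. By symmetry we may read the uncharged paths first. While we do so, the next symbol is a bar with conditional probability at least $\theta_i$. Their total length is thus stochastically dominated by a sum $Y$ of $U'$ independent geometric variables on $\{1,2,\dots\}$ with success probability $\theta_i$.

By~\eqref{eq:pi}, $\mathbb E\,\pi_i^Y=\pi_{i+1}^{U'}$. After reweighting by $\pi_i^Y$, each summand has mean $1/(1-(1-\theta_i)\pi_i)\le8/7<1.15$. Markov's inequality gives
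\[
 \mathbb E\bigl[\pi_i^Y\,\mathbf 1\{Y\le1.15U'\}\bigr]=\Omega\bigl(\pi_{i+1}^{U'}\bigr).
\]
The integrand is nonincreasing in $Y$, so the same bound holds for the true total length. When both children satisfy this length restriction, $U\le PN+1.15\,l_{i+1}N=l_iN$, as a mark requires. The two cores are paired independently and so contribute at least $n^{-O(1)}F_{i+1}^2$.

\emph{Collecting the factors.}
Every plain vertex contributes $\pi_i$ to the score, through the weight if it is selected and through $U$ if it is not. Every tagged vertex contributes $\frac12-\pi_i$. Therefore
\begin{equation}\label{eq:collect}
 \ln F_i\ge2\ln F_{i+1}+N\Bigl(E+P\ln\pi_i+\sum_{j=3}^4\gamma_j\ln\bigl((\tfrac12-\pi_i)\beta_j^{\,j-1}\bigr)\Bigr)-O(\log n).
\end{equation}
For $x=q/s\le0.24$ we have
\[
 f(s+q)+f(s-q)-2f(s)=s\bigl(x^2+x^4/6+x^6/15+\cdots\bigr)\le1.01\,q^2/s .
\]
Gibbs' inequality gives $f(c)+f(s+q)-f(d)\ge2(s+q)\ln S-d\ln(1+S^2)$. So the last two terms of~\eqref{eq:E} sum to at least
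\[
                 (s+q)\ln S-\tfrac d2\ln(2+2S^2)-0.505\,q^2/s .
\]
Assign one term $\ln S$ to each stub outside the cores, and recall that $p_{j\rho}$ is a term of~\eqref{eq:V} divided by $V_j$. The coefficient of $N$ in~\eqref{eq:collect} is then at least
\[
 \sum_jz_j\ln\frac{2V_j}{(2+2S^2)^{j/2}}-\sum_{h\ge3}y_h\ln w_h^{(i+1)}+\Delta_i ,
\]
and \eqref{eq:w} finishes the proof.
\end{proof}

\subsection{Evaluating the coefficient}\label{sec:evaluation}

Table~\ref{tab:masses} lists the quantities of Section~\ref{sec:parameters} for the first seven levels. The bounds~\eqref{eq:side} can be read from it, and its last column gives $\sum_{i\le6}\Delta_i>0.0053$.

\begin{table}[htb]
\centering\small
\setlength{\tabcolsep}{4pt}
\caption{Derived quantities. The last column contains strict lower bounds. The other entries are rounded.}\label{tab:masses}
\begin{tabular}{@{}crrrrrrrrrrrr@{}}\toprule
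$i$&$z_3$&$z_4$&$z_5$&$\theta$&$\pi$&$10^3P$&$10^3\gamma_3$&$10^3\gamma_4$&$s$&$\beta_3$&$\beta_4$&$10^5\Delta$\\\midrule
0&0&0&1&.9177&.5000&14.84&0&0&1.5227&--&--&7\\
1&.3457&.3651&.1388&.7664&.4785&36.39&.965&.123&.7844&.967&.696&99\\
2&.3697&.1527&.0226&.7009&.4129&21.55&2.985&.146&.3854&.950&.707&137\\
3&.2550&.0542&.0041&.6731&.3302&9.50&3.317&.100&.1889&.951&.765&116\\
4&.1533&.0186&.0008&.6609&.2491&3.69&2.564&.049&.0936&.960&.826&86\\
5&.0871&.0063&.0002&.6542&.1799&1.42&1.704&.023&.0475&.968&.874&53\\
6&.0481&.0021&.0000&--&.1255&.50&1.035&.009&.0242&.978&.913&32\\\bottomrule
\end{tabular}
\end{table}

At levels $i\ge7$ we have $P=\gamma_4=0$ and $\beta_3=1$. Counting only the slots at vertices of degree three gives $q/s\le3b_3S^2<0.2254$. Thus \eqref{eq:side} holds there too, and
\[
 \Delta_i\ge\gamma_3\bigl(\ln(0.5/0.355)-1.515\cdot0.2254\bigr)\ge0 .
\]

A uniform pairing on $\nu$ vertices with degrees between three and five is simple and Hamiltonian with probability at least $2^{-30\nu}$ when $\nu$ is large \cite[Section~2.4]{zadeh}. This bounds $F_r$, and Lemma~\ref{lem:level} telescopes to
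\[
 \ln F_0\ge n\Bigl(\ln w_5^{(0)}+\sum_{i<r}\Delta_i-\sum_jz_j^{(r)}\bigl(\ln w_j^{(r)}+30\ln2\bigr)\Bigr)-O(\log n).
\]
The first two terms in the parentheses exceed $\ln3.069+0.0053>1.12665$. At every level a fixed positive fraction of each degree class is suppressed, so $z^{(r)}\to0$. We may therefore fix $r$ so that
\begin{equation}\label{eq:F0}
                              F_0\ge e^{1.1266n}
\end{equation}
for all large admissible $n$. Since $m=5n/2$, the resulting coefficient is
\[
                     1+\frac25\cdot\frac{1.1266}{\ln2}>1.6501 .
\]

\subsection{Girth and 3-vertex-connectivity}

If $H$ is a connected minor of $G$, then $D(G)\ge D(H)$. Indeed, contracted edges can be given known small weights and deleted edges known large weights. It thus suffices to find a graph of high score that is a minor of a slightly larger graph of the required kind.

Fix $g'\ge2$ and $\varepsilon>0$, and call a cycle \emph{short} if its length is at most $g'$. Suppose more than $\varepsilon n$ edges of a 5-regular graph lie on short cycles. Then it has $\lceil\delta n\rceil$ vertex-disjoint short cycles, where $0<\delta<1/g'$ depends only on $\varepsilon$ and $g'$. In the pairing model, a cycle of length $j$ can be specified in $O(n)^j$ ways, and any $j\le n$ prescribed pairs occur with probability at most $(3n)^{-j}$. The expected number of such families of cycles is therefore at most $e^{O(n)}/\lceil\delta n\rceil!=e^{-\Omega(n\log n)}$.

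No graph has score above $2^{rn}$, since each level offers at most $2^n$ colorings. By~\eqref{eq:F0}, some graph with at most $\varepsilon n$ edges on short cycles has score at least $F_0/2$. It is connected, and by~\eqref{eq:score} it has $D(G)>1.6501m$ when $n$ is large.

Fix a connected 5-regular graph $R$ of girth greater than $g'$~\cite{es}, and an edge $xy$ on a cycle of $R$. Replace each edge $uv$ of $G$ that lies on a short cycle by a new copy of $R-xy$ and the edges $ux,vy$. The result is connected, simple and 5-regular, has girth greater than $g'$, and contains $G$ as a minor. At most $\varepsilon n|E(R)|$ edges have been added.

Last, we use the augmentation of \cite[Section~2.7]{zadeh}. For every $g$ and $\eta>0$ there is a $g'$ with the following property. Every sufficiently large connected 5-regular graph of girth greater than $g'$ is a minor of a simple, 3-vertex-connected, 5-regular graph of girth greater than $g$ with at most $1+\eta$ times as many edges. Choose $\eta$ with $1.65(1+\eta)^2<1.6501$. Then choose $g'$ and $R$, and take $\varepsilon\le\eta/|E(R)|$. The final graph proves Theorem~\ref{thm:sparse}.\hfill$\square$

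\begin{corollary}\label{cor:sizes}
$D_{\max}(m)>1.65m$ for all sufficiently large $m$.
\end{corollary}
\begin{proof}
When graphs are glued at one vertex, their values of $D$ add \cite[proof of Corollary~4]{zadeh}. Let $H$ be a graph from Theorem~\ref{thm:sparse}, with $m_H$ edges. Glue $\lfloor m/m_H\rfloor$ copies and attach a path to bring the edge count to $m$. The depth is at least $(m/m_H-1)D(H)$, and $D(H)/m_H$ is a constant greater than $1.65$.
\end{proof}

\section{A lower bound at every density}\label{sec:dense}

\begin{theorem}[Dense graphs]\label{thm:dense}
Whenever $2n\le m\le\binom n2$, some connected simple graph $G$ with $n$ vertices and $m$ edges satisfies
\[
                         D(G)\ge m+\tfrac12\sqrt{mn}-2n .
\]
\end{theorem}

Take a path on $k\ge2$ hubs, with edge $p_i$ joining hubs $i-1$ and $i$. Add $N$ vertices, each adjacent to every hub. The edges at an added vertex form a \emph{star}, and within a star we write $x_i$ for the edge to hub $i$. Call this graph $H$, and put $B=\lfloor\sqrt{k-1}\rfloor$. We show that
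\begin{equation}\label{eq:stars}
                              D(H)\ge N(k-1+B).
\end{equation}

\subsection{Freezing and dropping}

The adversary maintains a total order consistent with its answers. Initially $p_2<\dots<p_k$ come first. The stars follow in separate intervals, each ordered as $x_1<\dots<x_k$. All star edges start out \emph{active}. The invariant is that an active edge has been declared heavier only than active edges of its own star. The \emph{block} of an active edge $x$ consists of $x$ and the active edges that the answers place above it.

A comparison inside a star is answered from the current order. Any other comparison is \emph{external}, and is handled in two steps.
\begin{enumerate}
\item While the currently heavier of the two edges is active and its block has more than $B$ members, \emph{drop} its star. Each active edge $x_i$ of that star becomes inactive and moves immediately above $p_i$, or to the bottom of the order if $i=1$.
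\item Answer from the current order. If the heavier edge is active, \emph{freeze} its block. The members of the block become inactive and move, in their present order, just above the remaining active edges of the star.
\end{enumerate}
Active edges of a star are always ordered by index. Dropping keeps their relative order, so by the invariant it contradicts no answer. Freezing contradicts no answer because a block is closed upward among the active edges. Frozen edges lie above the active edges of their star, and so the invariant is preserved.

\subsection{Counting the comparisons}

Take the final order as the input. Every star edge other than the lightest one is the heaviest edge of the cycle it forms with that edge and the path. The MST therefore consists of the path and the lightest edge of each star. Each non-tree edge must be linked by a descending chain of answers to every other edge of its cycle. Otherwise some order consistent with the transcript would reverse the two edges and change the MST. Charge each comparison to the star of its heavier edge, if there is one.

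Suppose a star was never dropped. Its edges still form an interval, so each of its $k-1$ non-tree edges was the heavier edge of a comparison inside the star. Each of them also has a descending chain to a path edge, so by the invariant it is frozen. One external comparison freezes at most $B$ edges. The star is therefore charged at least $k-1+(k-1)/B\ge k-1+B$ times.

Suppose instead that the star was dropped. The block that caused this had more than $B$ members, so at least $B$ comparisons had already been made among the edges that were then dropped. We find another comparison for each of the $k-1$ non-tree edges. A frozen one was the heavier edge of some comparison, which is not among these $B$. A dropped non-tree edge $x_i$ has a descending chain to $p_i$. Its first step is not among the $B$ either, because every dropped edge of smaller index lies below $p_i$. This star too is charged at least $k-1+B$ times, which proves~\eqref{eq:stars}.

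\subsection{Prescribed numbers of vertices and edges}

Take $k=\lfloor m/n\rfloor$ and $N=n-k$. Then $2\le k<n/2$, and $H$ has $kN+k-1\le m$ edges. Add new edges, keeping the graph simple, until there are $m$. Give them known weights above all the others. Each new edge lies on a cycle and so must take part in a comparison as the heavier edge. These comparisons have predetermined answers and are additional to those counted in~\eqref{eq:stars}. Hence
\[
                         D(G)\ge m-(k-1)+N(B-1).
\]
We have $N>n/2$, $B\ge1$, and $B\ge\sqrt k-1\ge\sqrt{m/n}-\frac32$. Theorem~\ref{thm:dense} follows.\hfill$\square$

\begin{corollary}\label{cor:densities}
For all large $n$ and all $m$ with $2n\le m\le\binom n2$, some connected simple graph with $n$ vertices and $m$ edges has $D(G)\ge m+\sqrt{mn}/10$.
\end{corollary}
\begin{proof}
For $m\ge64n$ use Theorem~\ref{thm:dense}. Otherwise fix a graph from Theorem~\ref{thm:sparse}, with $n_0$ vertices. Glue $\lfloor n/(2n_0)\rfloor$ copies of it and one cycle at a common vertex, choosing the length of the cycle to give $n$ vertices. This graph has at most $2n$ edges. Its depth exceeds its edge count by at least $0.65\cdot1.25n-O(1)>0.8n\ge\sqrt{mn}/10$. Adding edges as above preserves the excess.
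\end{proof}

\section*{Summary of comparison bounds}
Table~\ref{tab:history} places the two results among the deterministic worst-case bounds discussed in the introduction.

\begin{table}[!htb]
\centering\small
\caption{Deterministic comparison bounds for the MST.}\label{tab:history}
\begin{tabular}{@{}lll@{}}\toprule
Year&Result&Weight comparisons\\\midrule
1975&Spira--Pan, complete graphs~\cite{spira}&$\ge m-n+1$\\
2002&Pettie--Ramachandran~\cite{pr}&$\ge m/2$\\
2026&Khanna--Putterman--Song, all graphs~\cite{kps}&$O(m)$\\
2026&Zadeh, all graphs~\cite{zadeh}&$<5.824m$\\
2026&Zadeh, a 5-regular family~\cite{zadeh}&$>1.641m$\\\midrule
2026&\textbf{Theorem~\ref{thm:sparse}, a 5-regular family}&$\boldsymbol{>1.65m}$\\
2026&\textbf{Corollary~\ref{cor:densities}, every density}&$\boldsymbol{\ge m+\sqrt{mn}/10}$\\\bottomrule
\end{tabular}
\end{table}

\paragraph{Reproducibility.}
The numerical calculation depends only on the exact entries of Table~\ref{tab:parameters}. One computes $w$ backward from~\eqref{eq:V} and~\eqref{eq:w}, the masses forward, and then \eqref{eq:pi} and~\eqref{eq:Delta}. The coefficient $1.65$ requires an exponent above $1.625\ln2<1.12637$, and the tables give more than $1.12665$.

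\begin{thebibliography}{99}
\bibitem{bj} S.~W. Bent and J.~W. John. Finding the median requires $2n$ comparisons. In \emph{Proc.\ 17th ACM Symposium on Theory of Computing}, 213--216, 1985.
\bibitem{bfprt} M.~Blum, R.~W. Floyd, V.~Pratt, R.~L. Rivest and R.~E. Tarjan. Time bounds for selection. \emph{J. Comput. System Sci.} 7:448--461, 1973.
\bibitem{es} P.~Erd\H{o}s and H.~Sachs. Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl. \emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe} 12:251--257, 1963.
\bibitem{fg} F.~Fussenegger and H.~N. Gabow. A counting approach to lower bounds for selection problems. \emph{J. ACM} 26:227--238, 1979.
\bibitem{harris} T.~E. Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.} 56:13--20, 1960.
\bibitem{kps} Khanna, Putterman and Song. Preprint on deterministic linear-time minimum spanning trees, 2026, as cited in~\cite{zadeh}.
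\bibitem{pr} S.~Pettie and V.~Ramachandran. An optimal minimum spanning tree algorithm. \emph{J. ACM} 49:16--34, 2002.
\bibitem{spira} P.~M. Spira and A.~Pan. On finding and updating spanning trees and shortest paths. \emph{SIAM J. Comput.} 4:375--380, 1975.
\bibitem{zadeh} R.~Bosagh Zadeh. Lowerbound for Minimum Spanning Tree. arXiv:2611.40522, 2026.
\end{thebibliography}
\end{document}
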